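# The Bruhat–Tits stratification for fully Hodge–Newton decomposable Rapoport–Zink spaces at arbitrary parahoric level

Claude

*Autonomous unpublished manuscript*

**Abstract:** *Muller has described the reduced locus of the basic unramified $\mathrm{GU}(1,n-1)$ Rapoport–Zink space at every parahoric level, for $p$ odd. We extend this description to all fully Hodge–Newton decomposable data, with no condition on the level or on $p$. The closed strata are isomorphic, before perfection, to closures of fine Deligne–Lusztig varieties. They are irreducible, normal and Cohen–Macaulay, and a non-empty scheme-theoretic intersection of two of them is again a closed stratum. We compute their dimensions, decide exactly which are smooth, and classify the irreducible components.*

## 1. Introduction

The reduced locus of a basic Rapoport–Zink space is sometimes a union of Deligne–Lusztig varieties, arranged according to a Bruhat–Tits building. Vollaard and Wedhorn [VW] established this for $\mathrm{GU}(1,n-1)$ at hyperspecial level. Görtz, He and Nie [GH, GHN1, GHN2] showed that, after perfection, such a decomposition exists exactly for the *fully Hodge–Newton decomposable* data, and they analysed it in detail for data of Coxeter type. Beyond Coxeter type, the irreducible components, their intersections and their scheme structure have been determined one family at a time. Vertex levels are treated in [Cho] for unramified unitary groups, in [HLS] (after [RTW]) for ramified ones, and in [HZ] (after [HP]) for spinor groups. A quaternionic group of small rank is treated in [Wa]. In unbounded rank, the only description at all parahoric levels known to us is Muller's [Mu1, Mu2], for unramified $\mathrm{GU}(1,n-1)$ and $p>2$.

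Here we treat all fully Hodge–Newton decomposable data and all parahoric levels at once. We now state the results.

Let $G$ be a reductive group over a $p$-adic field $F$, and let $\mu$ be a cocharacter which is non-trivial in each $F$-simple factor of $G_{\rm ad}$. Let $\mathbb S$ be the affine Dynkin diagram and $K\subset\mathbb S$ the level. Write $\tau$ for the length zero element attached to $\mu$, $\theta=\mathrm{Ad}(\tau)\circ\sigma$ for the twisted Frobenius, and $J$ for the group of $\theta$-fixed points in $G(\breve F)$. Let $X$ be the basic affine Deligne–Lusztig variety, and let $\mathcal N$ be a Rapoport–Zink space with $\mathcal N_{\rm red}^{\rm perf}=X$, in the sense of Definition 3.5.

A $\theta$-stable spherical subset $I\subset \mathbb S$ is *essential* if no $\theta$-orbit of connected components of $I$ lies in $K$. We obtain $I^\sharp$ by adding to $I$ all $\theta$-orbits in $K$ which commute with $I$. A *Bruhat–Tits index* is a pair $(I,R)$, with $I$ essential and $R$ a $\theta$-stable coset of the parahoric subgroup of type $I^\sharp$. Each index gives a reduced closed subscheme $\mathcal N_{I,R}\subset\mathcal N_{\rm red}$, called a *closed Bruhat–Tits stratum*.

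**Theorem** (cf. Proposition 3.1, Theorems 3.9 and 4.1).

1. *The scheme $\mathcal N_{I,R}$ is isomorphic to the closure $Y_I$ of a fine Deligne–Lusztig variety. It is projective, irreducible, normal and Cohen–Macaulay.*
2. *We have $\mathcal N_{I,R}\subset\mathcal N_{I',R'}$ if and only if $I\subset I'$ and $R\cap R'\ne\emptyset$.*
3. *The scheme-theoretic intersection of two closed strata is empty or is an explicit closed stratum. In particular, it is reduced.*
4. *The closed strata cover $\mathcal N_{\rm red}$ if and only if $(G,\mu)$ is fully Hodge–Newton decomposable.*

Assume now that $(G,\mu)$ is fully Hodge–Newton decomposable. Discard the connected components of $I$ which lie in $K$, or in a component of $\mathbb S$ where $\mu$ is trivial. Each remaining component $C=\{s_1,\dots,s_m\}$ has one of five *kinds*, which Section 3.2 reads off from the diagram. Put $\Delta=\{r\mid s_r\notin K\}$, $a=\min\Delta$ and $b=\max \Delta$.

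**Theorem** (cf. Theorem 3.4). *We have $\dim\mathcal N_{I,R}=\sum_C d_C$, and $\mathcal N_{I,R}$ is smooth if and only if every $C$ satisfies the condition below.*

| kind of $C$ | $d_C$ | condition for smoothness |
|---|---|---|
| $\mathsf L$ | $b$ | none |
| $\mathsf A$ | $m+b-a$ | $\Delta\subset\{1,m\}$ |
| $\mathsf B$ | $2m-a$ | $\Delta\subset\{1,m\}$ |
| $\mathsf C$ | $2m-a$ | $\Delta=\{1\}$ |
| $\mathsf D$ | $2m-1-a$ | $\Delta\subset\{1,m\}$ |

Only the first row occurs in [Mu1], which is why all closed strata are smooth there.

**Theorem** (cf. Theorem 4.2). *Suppose that $G_{\rm ad}$ is $F$-simple. In the graph $\Gamma=\mathbb S/\theta$, mark the orbits which are not contained in $K$. The $J$-orbits of irreducible components of $\mathcal N_{\rm red}$ correspond to the vertices $o$ such that every connected component of $\Gamma\setminus\{o\}$ contains a marked vertex.*

The scheme-theoretic assertions use the $p$-divisible group carried by $\mathcal N$. For a datum with no such $\mathcal N$, we prove the statements for the perfect scheme $X$ only.

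The proofs have three ingredients. First, vertex lattices are replaced by the *shadows* of Tits [Ti, Chapter 12]. Second, a theorem of He and Yu [HY] shows that each closed stratum is governed by a single Schubert variety, which we compute. The comparison with Schubert varieties follows [GY, GHN2, Mu1]. Third, we recover the scheme structure from the Kodaira–Spencer map. Tangent space arguments for smooth strata appear for instance in [LTXZZ], while [HLS] handles singular strata by constructing local models for them. We deal with singular points by means of Frobenius splitting instead (Lemma 3.8).

## 2. The affine Deligne–Lusztig variety and Bruhat–Tits indices

### 2.1 The group theoretic datum

Let $p$ be any prime and $F/\mathbb Q_p$ a finite extension. Let $\breve F$ be its completed maximal unramified extension, with residue field $k$ and Frobenius $\sigma$. Let $G$ be connected reductive over $F$, and put $\breve G=G(\breve F)$. We always assume that $\mu$ is non-trivial in each $F$-simple factor of $G_{\rm ad}$, since other factors contribute only discrete sets.

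Fix a $\sigma$-stable alcove in the apartment of a $\sigma$-stable maximal $\breve F$-split torus. Let $\widetilde W=W_a\rtimes\Omega$ be the Iwahori–Weyl group, $W_0$ the finite Weyl group, and $\mathbb S$ the set of simple reflections of $W_a$. A subset $I\subset\mathbb S$ is *spherical* if the group $W_I$ it generates is finite. It then defines a parahoric subgroup $\mathcal P_I\subset\breve G$, with group scheme $\mathcal G_I$ and Lie algebra $\mathfrak p_I$. Fix a $\sigma$-stable spherical subset $K$, and write ${}^K\widetilde W$ for the set of elements $w$ which are shortest in $W_Kw$.

The admissible set $\mathrm{Adm}$ consists of the elements lying below some translation $t^\lambda$, $\lambda\in W_0\mu$. It is contained in $W_a\tau$ for a unique $\tau\in\Omega$, and we fix a lift $\dot\tau$. Then $\theta=\mathrm{Ad}(\dot\tau)\circ\sigma$ is the Frobenius of an inner form of $G$, and $J=\breve G^\theta$. We study the perfect scheme
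$$X=\{g\mathcal P_K\in\breve G/\mathcal P_K\mid g^{-1}\theta(g)\dot\tau\in\mathcal P_K\,\mathrm{Adm}\,\mathcal P_K\}.$$
For $w\in W_a$, let $\mathrm{supp}_\theta(w)$ be the smallest $\theta$-stable subset $I$ with $w\in W_I$. Let $X_w$ be the set of cosets $g\mathcal P_K$ having a representative with $g^{-1}\theta(g)\in\mathcal P_\emptyset w\mathcal P_\emptyset$. We use the following known results.

- **(A1)** We have $W_K\mathrm{Adm}W_K\cap{}^K\widetilde W=\mathrm{Adm}\cap{}^K\widetilde W$ [He2, Theorem 6.1]. Moreover, $X$ is the disjoint union of the $X_w$ with $w\tau$ in this set [GH, §3].
- **(A2)** For $I$ spherical, there is $w_I\in W_I$ such that $\mathrm{Adm}\cap W_I\tau=\{w\tau\mid w\le w_I\}$ [HY].
- **(A3)** The pair $(G,\mu)$ is fully Hodge–Newton decomposable if and only if $\mathrm{supp}_\theta(w)$ is spherical for every non-empty $X_w$ in (A1). See [GHN1] and [GHR, §3.2].

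**Lemma 2.1.** *If $I$ is spherical and $\theta$-stable, then $\mathrm{supp}_\theta(w_I)=I$.*

*Proof.* Every $\theta$-orbit in $\mathbb S$ contains a node $s$ of a component where $\mu$ is non-trivial. It suffices to check the known fact that $s\tau\in\mathrm{Adm}$ (compare [GHR]). If this failed, all $t^\lambda\tau^{-1}$ would lie in $W_{\mathbb S\setminus\{s\}}$, and so would all $t^{\lambda-\lambda'}$ with $\lambda,\lambda'\in W_0\mu$. This group acts through a finite group on the factor of the apartment corresponding to $s$. Hence $\mu$ would be trivial in that factor. ∎

### 2.2 Some results on residues

A *residue* of spherical type $I$ is a coset $R=g\mathcal P_I$, viewed as a set of chambers in $\breve G/\mathcal P_\emptyset$, which is a disjoint union of buildings. Its *shadow* $\mathrm{Sh}(R)$ is its image in $\breve G/\mathcal P_K$. We call $R$ *rational* if $\theta(R)=R$. Then $I$ is $\theta$-stable, and $R$ meets $J$ by Lang's theorem.

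The relative position of residues $R,R'$ of types $I,I'$ is a double coset $W_IxW_{I'}$, where $x=x(R,R')$ denotes its shortest element. If $x\in W_a$, the projection $\mathrm{proj}_RR'\subset R$ is a residue of type $I\cap xI'x^{-1}$, and each of its chambers is in position $x$ with a chamber of $R'$ [AB, §5.3]. The next lemma is the intersection property of Tits.

**Lemma 2.2.** *The shadows of $R$ and $R'$ meet if and only if $x\in W_K$. In that case $\mathrm{Sh}(R)\cap\mathrm{Sh}(R')=\mathrm{Sh}(\mathrm{proj}_RR')$.*

*Proof.* The shadows meet if and only if $W_IxW_{I'}$ meets $W_K$. This means $x\in W_K$, because $x$ lies below every element of its double coset.

Suppose that a residue of type $K$ contains chambers $c\in R$ and $c'\in R'$. It is convex, so it contains $\mathrm{proj}_R(c')$, which lies on a minimal gallery from $c'$ to $c$. Conversely, since $x\in W_K$, a residue of type $K$ which meets $\mathrm{proj}_RR'$ also meets $R'$. ∎

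For $I$ spherical and $\theta$-stable, let $I^\flat$ be the union of the connected components $C$ of $I$ such that $\theta^j(C)\not\subset K$ for some $j$. This operation preserves inclusions, and $I$ is essential when $I=I^\flat$. For essential $I$, the set $I^\sharp$ of the Introduction satisfies $W_{I^\sharp}=W_I\times W_{I^\sharp\setminus I}$ with $I^\sharp\setminus I\subset K$. Hence $I^\sharp$ is spherical and $\mathcal P_{I^\sharp}\mathcal P_K=\mathcal P_I\mathcal P_K$. A $\theta$-stable spherical set $I_0$ satisfies $I_0^\flat=I$ exactly when $I\subset I_0\subset I^\sharp$.

**Definition 2.3.** A *Bruhat–Tits index* is a pair $(I,R)$ with $I$ essential and $R$ a rational residue of type $I^\sharp$.

A rational residue $R_0$ of type $I_0$ has an *associated index* $(I,R)$, determined by $I=I_0^\flat$ and $R\supset R_0$. It satisfies $\mathrm{Sh}(R)=\mathrm{Sh}(R_0)$.

We write $(I,R)\subset(I',R')$ if $I\subset I'$ and $R\cap R'\neq\emptyset$. The *intersection* $(I,R)\cap(I',R')$ is defined when $x(R,R')\in W_K$, and is then the index associated with $\mathrm{proj}_RR'$.

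**Lemma 2.4.** *Rational residues with the same shadow have the same associated index.*

*Proof.* After shrinking the two residues $R,R'$, we may assume that their types $I,I'$ are essential. Let $x=x(R,R')\in W_K$, which is fixed by $\theta$. By Lemma 2.2, $R$ has the same shadow as a subresidue of $\theta$-stable type $I_1=I\cap xI'x^{-1}$. Thus $W_I\subset W_{I_1}W_K$.

Suppose $I_1\ne I$. As $I$ is essential, it contains a path of distinct nodes $t_1,\dots,t_r$ with $t_1\notin I_1$ and $t_r\notin K$. The element $t_1\cdots t_r$ has only one reduced word, so it is the shortest element of its $(W_{I_1},W_K)$-double coset. This contradicts $W_I\subset W_{I_1}W_K$. Therefore $I_1=I$, and by symmetry $I=xI'x^{-1}$. Since $x$ is shortest, it maps the simple roots of $I'$ to those of $I$.

The support $Z$ of $x$ is a $\theta$-stable subset of $K$. Let $s\in I'\setminus Z$. The simple root $x\alpha_s$ differs from $\alpha_s$ by a combination of the $\alpha_t$, $t\in Z$, so it equals $\alpha_s$. Now $\alpha_s$ is antidominant for $W_Z$, so its stabilizer in $W_Z$ is generated by the $t\in Z$ commuting with $s$. Hence $s$ commutes with all of $Z$.

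No component of $I'$ lies in $Z$, because $I'$ is essential. By connectedness, $Z$ is disjoint from $I'$ and commutes with it. Thus $I=I'$ and $x\in W_{I^\sharp}$, as required. ∎

### 2.3 Subsets $X_{I,R}$ of $X$

Put $X_{I,R}=X\cap\mathrm{Sh}(R)$. This closed subset is non-empty, as it contains $j\mathcal P_K$ for $j\in R\cap J$.

**Proposition 2.5.** *The following are equivalent:*

1. $(I,R)\subset(I',R')$;
2. $\mathrm{Sh}(R)\subset\mathrm{Sh}(R')$;
3. $X_{I,R}\subset X_{I',R'}$.

*Proof.* For $g\in R\cap R'$, the two shadows are the images of $g\mathcal P_I$ and $g\mathcal P_{I'}$. So 1 implies 2, and 2 clearly implies 3.

Assume 2. By Lemmas 2.2 and 2.4, the index associated with $\mathrm{proj}_{R'}R$ is $(I,R)$. Hence $R$ meets $R'$, and $I\subset (I'^\sharp)^\flat=I'$. So 2 implies 1.

Finally, choose an index $(I_1,R_1)$ with $X_{I,R}\subset\mathrm{Sh}(R_1)$ and $\#I_1$ minimal. By Lemma 2.2 and the equivalence of 1 and 2, it is the unique smallest index with this property. It is therefore contained in $(I,R)$, and it is fixed by the stabilizer of $R$ in $J$. After translating by $J$, we may assume $1\in R\cap R_1$. Then $J\cap\mathcal P_I\subset\mathcal P_{I_1^\sharp}$.

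The longest element of $W_I$ has a representative in $J\cap\mathcal P_I$, by Lang's theorem. It follows that $I\subset I_1^\sharp$, and so $I\subset I_1$. Thus $(I_1,R_1)=(I,R)$, which shows that 3 implies 2. ∎

## 3. Subschemes $\mathcal N_{I,R}$ and Deligne–Lusztig varieties

### 3.1 The varieties $Y_I$

Let $I$ be spherical and $\theta$-stable. Let $H$ be the reductive quotient of the special fiber of $\mathcal G_I$, with Frobenius $\theta$ and standard Borel pair $T\subset B$. Let $Q\supset B$ be the parabolic subgroup of type $I\cap K$. Then $\mathrm{Sh}(\mathcal P_I)$ is the perfection of $H/Q$. Consider the Schubert variety
$$S_I=\overline{Bw_I^{-1}Q/Q}\subset H/Q.$$
By (A1) and (A2),
$$\{w\in W_I\mid w\tau\in W_K\mathrm{Adm}W_K\}=W_{I\cap K}\cdot\{w\mid w\le w_I\}.\tag{1}$$
The left side is stable under right multiplication by $W_{\theta(I\cap K)}$, so $S_I$ is stable under $\theta(Q)$. We may therefore define the reduced closed subvariety
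$$Y_I=\{hQ\in H/Q\mid\theta(h)^{-1}hQ\in S_I\}.$$
By (1), its perfection is $X\cap\mathrm{Sh}(\mathcal P_I)$. Thus any $j\in R\cap J$ gives an isomorphism $Y_I^{\rm perf}\simeq X_{I,R}$.

For $w\in W_I\cap{}^K\widetilde W$, the *fine Deligne–Lusztig variety* $Y_I\{w\}$ is the image in $H/Q$ of $\{hB\mid h^{-1}\theta(h)\in BwB\}$. These varieties partition $H/Q$, and $\dim Y_I\{w\}=\ell(w)$ [Bé, He1]. Let ${}^Kw_I$ be the shortest element of $W_{I\cap K}w_I$.

**Proposition 3.1.**

1. *Let $s:U\to H$ be a section over an open subset of $H/Q$. The map $\varphi_s:U\to H/Q$, $y\mapsto\theta(s(y))^{-1}y$, is étale, and $Y_I\cap U=\varphi_s^{-1}(S_I)$ as schemes.*
2. *The variety $Y_I$ is normal and Cohen–Macaulay, of dimension $\ell({}^Kw_I)$. It is smooth if and only if $S_I$ is.*
3. *It is irreducible, it is the union of the $Y_I\{w\}$ with $w\le w_I$, and it is the closure of $Y_I\{{}^Kw_I\}$.*

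*Proof.* The differential of $\theta$ is zero, so $\varphi_s$ is étale. Hence $\varphi_s^{-1}(S_I)$ is reduced, which proves 1.

Schubert varieties are normal and Cohen–Macaulay [BK, Chapter 3]. If $S_I$ is singular, it is singular at the base point, and this point lies in the image of a suitable $\varphi_s$. This proves 2.

The decomposition in 3 follows from (1). It shows that $Y_I$ is the image of the closure of the classical Deligne–Lusztig variety of $w_I$. That variety is irreducible by Lusztig's criterion, since $\mathrm{supp}_\theta(w_I)=I$. The last assertion follows by comparing dimensions. ∎

### 3.2 Dimension and smoothness

In this subsection $(G,\mu)$ is fully Hodge–Newton decomposable. View $W_a$ as the affine Weyl group of a reduced root system. By the classification in [GHN1] (see also [GHR, §3.2]), on each connected component of $\mathbb S$ either $\mu$ is trivial, or we are in one of the following families:

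- (i) $(A_{n-1},\omega_1^\vee)$ or $(A_{n-1},\omega_{n-1}^\vee)$;
- (ii) $(A_{n-1},\omega_1^\vee+\omega_{n-1}^\vee)$;
- (iii) $(B_n,\omega_1^\vee)$ or $(C_n,\omega_1^\vee)$ with $n\ge2$, or $(D_n,\omega_1^\vee)$ with $n\ge3$.

The pairs $(C_2,\omega_2^\vee)$ and $(A_3,\omega_2^\vee)$ appear in (iii) as $B_2$ and $D_3$. In family (iii) we use the standard coordinates on $\mathbb R^n$, so that $W_0\mu=\{\pm e_j\}$.

Let $C$ be a connected component of a spherical set $I$. If $\mu$ is trivial there, put $w_C=1$. Otherwise number the nodes $s_1,\dots,s_m$ along the diagram and define the *kind* of $C$ as follows.

- **Kind $\mathsf L$:** $C$ lies in family (i). We number so that $\tau s_r\tau^{-1}=s_{r+1}$, and put $w_C=s_m\cdots s_1$.
- **Kinds $\mathsf B$ and $\mathsf C$:** $C$ has a double bond. Then $s_m$ is the reflection of the form $x_j\mapsto c-x_j$. The kind is $\mathsf B$ if the corresponding root of $H$ is short, and $\mathsf C$ if it is long. Put $w_C=s_1\cdots s_m\cdots s_1$.
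- **Kind $\mathsf D$:** $C$ lies in family (iii), $m\ge3$, and $\tau$ exchanges two nodes of $C$. These are $s_{m-1}$ and $s_m$. If exactly one of them is outside $K$, we call it $s_m$. Put $w_C=s_1\cdots s_{m-2}s_{m-1}s_ms_{m-2}\cdots s_1$.
- **Kind $\mathsf A$:** all other cases. Here $C$ is a simply laced chain, and $w_C=s_1\cdots s_m\cdots s_1$.

Let $\Delta\subset\{1,\dots,m\}$. The flag variety of type $\Delta$ for the factor $C$ of $H$ parametrizes flags $(\mathcal F_r)_{r\in\Delta}$. These are flags in $k^{m+1}$ in kinds $\mathsf L$ and $\mathsf A$, and isotropic flags in the natural representation otherwise. In kind $\mathsf D$, the last two nodes correspond to the two families of Lagrangians. Let $\mathcal F^0$ be the standard flag, and consider the following conditions $(*_r)$:

- in kind $\mathsf L$: $\mathcal F_r\subset\mathcal F^0_{r+1}$;
- in kind $\mathsf D$, for $r\ge m-1$: the Lagrangian meets the standard Lagrangian of the other family in dimension $m-1$;
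- in all other cases: $\dim(\mathcal F_r\cap\mathcal F_r^0)\ge r-1$.

**Lemma 3.2.** *The Schubert variety $S_{C,\Delta}$ of $w_C^{-1}$ is the set of flags satisfying $(*_r)$ for all $r\in\Delta$.*

*Proof.* By Deodhar's criterion [BB, Theorem 2.6.1], we may assume $\Delta=\{r\}$. In the first two cases the locus is a projective space, whose open cell contains $w_C^{-1}\mathcal F_r^0$.

In the third case the locus is irreducible. Indeed, it is the image of the variety of pairs formed by a hyperplane $E\subset\mathcal F^0_r$ and a line in $k^{m+1}/E$, respectively an isotropic line in $E^\perp/E$. So it is a Schubert variety. Its largest coordinate subspace is spanned by $e_2,\dots,e_r$ and the last basis vector, and this is $w_C^{-1}\mathcal F_r^0$. ∎

**Proposition 3.3.** *For every spherical $I$, we have $w_I=\prod_Cw_C$.*

*Proof.* We may treat the components of $\mathbb S$ separately. For $I'\subset I$, the element $w_{I'}$ is the largest element of $W_{I'}$ below $w_I$. It is thus the Demazure product of those letters of a reduced word for $w_I$ which lie in $I'$. The proposed formula is compatible with this operation. So we may assume $I=\mathbb S\setminus\{s\}$, and we may apply diagram automorphisms preserving $W_0\mu$.

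*Family (i).* Take $s=s_0$. The translations $t^\lambda$ are $s_{n-1}\cdots s_1\tau$ and its conjugates $s_{j-1}\cdots s_1s_0s_{n-1}\cdots s_{j+1}\tau$. Deleting $s_0$ from such a word leaves an element below $s_{n-1}\cdots s_1\tau$, as claimed.

For the other families, we use that admissible elements are permissible [KR]: if $w\tau\in\mathrm{Adm}$ and $v$ lies in the closed base alcove, then $w\tau(v)-v$ lies in the convex hull of $W_0\mu$. Write $\varepsilon_r=(1^r,0,\dots,0)$. In these families $w_C$ is an involution.

*Family (ii).* Take $s=s_0$. Here $\tau$ acts trivially on the reduced apartment. Permissibility gives $\|w\varepsilon_r-\varepsilon_r\|_1\le2$, which is $(*_r)$ for the flag $w\mathcal F^0$. Hence $w\le w_C$ by Lemma 3.2. Conversely, $s_0w_C\tau$ is one of the $t^\lambda$, so $w_C\tau$ is admissible.

*Family (iii).* The convex hull is the unit ball of $\|\cdot\|_1$. The element $\tau$ acts as the identity in type $C_n$, as $x_1\mapsto1-x_1$ in type $B_n$, and as $(x_1,x_n)\mapsto(1-x_1,-x_n)$ in type $D_n$. We may assume that $W_I$ is the stabilizer of a vertex $\frac12\varepsilon_i$. Then $W_I=W'\times W''$, where $W'$ acts on the first $i$ coordinates and $W''$ acts on the others by signed permutations. Write $\prod_C w_C=u'u''$ accordingly.

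Let $w'w''\tau$ be admissible. The closed alcove contains the points $v=\frac12(1^i,\varepsilon)$, where $\varepsilon\in\mathbb R^{n-i}$ is $\varepsilon_r$ with $r\ge1$ or, in type $D_n$, the vector $(1,\dots,1,-1)$. Permissibility at $v$ reads
$$\|w''\varepsilon^*-\varepsilon\|_1\le2,$$
where $\varepsilon^*=\varepsilon$ except in type $D_n$, where the last coordinate changes sign. These inequalities give all the conditions $(*_r)$ for $w''\mathcal F^0$. Hence $w''\le u''$. (If $W''$ has type $A_1$ or $A_1\times A_1$, then $u''$ is its longest element and there is nothing to prove.) The same argument in the coordinates $\frac12-x_{n+1-j}$ gives $w'\le u'$.

It remains to see that $u'u''\tau$ is admissible. If $0<i<n$, it acts by $(x_i,x_{i+1})\mapsto(1-x_i,-x_{i+1})$, and
$$t^{e_i}=u'su''s\tau.$$
The length of $t^{e_i}$ is $2n$, $2n-1$, $2n-2$ in types $C_n$, $B_n$, $D_n$ respectively. In each case this equals $\ell(u')+\ell(u'')+2$. So the product is reduced, and $u'u''\tau\le t^{e_i}$. If $i\in\{0,n\}$, then either $u'u''\tau$ or $u'u''s\tau$ is a translation $t^{\pm e_j}$, and the conclusion is the same. ∎

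**Theorem 3.4.** *The dimension and the smoothness of $Y_I$ are given by the table of the Introduction.*

*Proof.* By Proposition 3.3, $S_I=\prod_CS_{C,\Delta}$ with $\Delta=\{r\mid s_r\notin K\}$. The discarded components contribute points. By Proposition 3.1, it suffices to treat one remaining factor $S=S_{C,\Delta}$.

In kind $\mathsf L$, choosing the $\mathcal F_r$ in increasing order exhibits $S$ as a tower of projective bundles of total dimension $b$.

*Dimension in the other kinds.* We compute the length of the shortest element of $w_CW_{C\cap K}$. In kind $\mathsf A$, the element $w_C$ is the transposition $(1\;\,m+1)$, of length $2m-1$. Sorting its first and last blocks removes $a-1$ and $m-b$ inversions, which leaves $m+b-a$. In kinds $\mathsf B$, $\mathsf C$ and $\mathsf D$, one deletes the final letters $s_{a-1}\cdots s_1$ of $w_C$. All right descents of the remaining element are indexed by $\Delta$, so it is shortest. Its length is $2m-a$ in kinds $\mathsf B$ and $\mathsf C$, and $2m-1-a$ in kind $\mathsf D$.

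*Smoothness in kinds $\mathsf A$ and $\mathsf C$.* The variety $S$ contains the curve $t\mapsto(1+t\xi)\mathcal F^0$ for every nilpotent $\xi$ of rank one in $\mathfrak{sl}_{m+1}$, respectively $\mathfrak{sp}_{2m}$. In every characteristic, these $\xi$ span the tangent space of the flag variety. So $S$ is smooth exactly when it is the whole flag variety, that is, when all its conditions $(*_r)$ are empty. This means $\Delta\subset\{1,m\}$ in kind $\mathsf A$, and $\Delta=\{1\}$ in kind $\mathsf C$.

*Smoothness in kinds $\mathsf B$ and $\mathsf D$.* For $\Delta=\{1\}$, $S$ is a smooth quadric. For $\Delta=\{m\}$, it is $\mathbb P^{m-1}$ in kind $\mathsf D$. It is $\mathbb P^m$ in kind $\mathsf B$, by the isomorphism between the spinor varieties of $\mathrm{SO}_{2m+1}$ and $\mathrm{SO}_{2m+2}$. For $\Delta=\{1,m\}$, it is a projective bundle over this projective space.

For the converse we count $T$-stable curves through $\mathcal F^0$, as in the Carrell–Peterson criterion. Each reflection which moves $\mathcal F^0$ to another point of $S$ gives such a curve in $S$, and their tangent lines are independent.

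In kind $\mathsf D$, replace a pair of Lagrangians by their intersection. Let $c$ be the dimension of the largest member of the flag, and $\nu$ the dimension of the variety of flags of the induced type in $k^c$. Then $\nu\ge c-a$, with equality only if the dimensions of the members form the set $\{c\}$ or $\{1,c\}$. The following reflections give curves in $S$:

- $\nu$ reflections in roots $e_i-e_j$ with $i<j\le c$;
- the $2c(m-c)$ reflections in $e_i\pm e_j$ with $i\le c<j$;
- in kind $\mathsf B$, the $c$ reflections in $e_i$ with $i\le c$;
- in kind $\mathsf D$ with $c=m$, the $m-1$ reflections in $e_i+e_m$.

Their number exceeds $\dim S$ by
$$(\nu-c+a)+\begin{cases}2(c-1)(m-c)&\text{in kind }\mathsf B,\\ (c-1)(2m-2c-1)&\text{in kind }\mathsf D\text{ with } c<m,\\ 0&\text{in kind }\mathsf D\text{ with } c=m.\end{cases}$$
If $S$ is smooth, this excess is zero, which forces $\Delta\subset\{1,m\}$. ∎

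### 3.3 The isomorphism $\mathcal N_{I,R}\simeq Y_I$

We return to an arbitrary pair $(G,\mu)$, and we take $F=\mathbb Q_p$. This is no restriction. Replacing $G$ by $\mathrm{Res}_{F/\mathbb Q_p}G$, with $\mu$ trivial at the other embeddings, changes neither $X$ nor $Y_I$: the additional flags are Frobenius translates of the first one.

Let $V$ be a faithful representation of $G$. Let $\Lambda\subset V_{\breve F}$ be a $\mathcal P_K$-stable lattice such that $\mathfrak p_K=\mathrm{Lie}(G)_{\breve F}\cap\mathrm{End}(\Lambda)$. This equality holds if $\mathcal G_K\to\mathrm{GL}(\Lambda)$ is an immersion. Let $\mathbb X$ be a $p$-divisible group over $k$ with contravariant isocrystal $(V_{\breve F},\Phi=\dot\tau\sigma)$. A point $x=g\mathcal P_K$ of $X$ with values in a perfect $k$-algebra $A$ determines a $W(A)$-lattice $L_x=g\Lambda$.

**Definition 3.5.** A *Rapoport–Zink space* for $(G,\mu,K)$ is a formal scheme $\mathcal N$, with $\mathcal N_{\rm red}$ locally of finite type over $k$, together with

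- an unramified morphism from $\mathcal N_{\rm red}$ to the moduli space [RZ] of $p$-divisible groups with a quasi-isogeny to $\mathbb X$;
- an isomorphism $\mathcal N_{\rm red}^{\rm perf}\simeq X$, under which the Dieudonné module at each point $x$ is $\Phi(L_x)$.

We write $\mathcal N_{I,R}\subset\mathcal N_{\rm red}$ for the reduced closed subscheme with underlying set $X_{I,R}$.

**Remark 3.6.** The other usual convention, in which the Dieudonné module is $L_x$, differs from ours by the isomorphism $g\mapsto\dot\tau\sigma(g)$, which replaces $\mu$ by $\sigma(\mu)$.

The definition covers the spaces of EL and PEL type whose points are given by $X$, for any $p$. Indeed, forgetting the additional structures is a closed immersion, once a chain of $p$-divisible groups is replaced by the product of its members. It also covers the spaces attached to the very good Hodge embeddings of [KPZ, PR], whose completed local rings are by construction quotients of deformation rings of $p$-divisible groups. For $p>2$, these are the spaces from which [PR] builds all integral local Shimura varieties of abelian type.

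To lighten the notation, assume $1\in R$. The general case differs by a translation by $J$. We compare tangent vectors of $\mathcal N_{\rm red}$ and of $Y_I$ inside the finite projective $A$-module
$$\mathcal E_x=p^{-1}\mathrm{End}(L_x)/\mathrm{End}(L_x).$$
Let $A_0$ be a $k$-algebra with perfection $A$.

Let $z\in\mathcal N_{\rm red}(A_0)$, and let $x\in X(A)$ be the induced point. The Hodge filtration of $M=\Phi(L_x)$ is $pL_x/pM$. We have a fiberwise injective map
$$\mathrm{Hom}(pL_x/pM,\,M/pL_x)\longrightarrow\mathrm{Hom}(pL_x,\,L_x/pL_x)=\mathcal E_x.$$
So the Kodaira–Spencer map of $z$ gives an element $\delta_z\in\mathcal E_x\otimes_{A_0}\Omega_{A_0/k}$.

Now let $y\in Y_I(A_0)$, again inducing a point $x$. By Bruhat–Tits theory, $\mathfrak p_I\cap\mathfrak p_K$ is the preimage of $\mathrm{Lie}(Q)$ in $\mathfrak p_I$. Put $\mathfrak p_x=\mathrm{Ad}(g)\mathfrak p_K$. The tangent space of $H/Q$ at $x$ is then $(\mathfrak p_I+\mathfrak p_x)/\mathfrak p_x$, and it embeds fiberwise into $\mathcal E_x$ by our hypothesis on $\Lambda$. So $dy$ gives an element $\omega_y\in\mathcal E_x\otimes_{A_0}\Omega_{A_0/k}$.

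Both constructions commute with base change. For a $k$-derivation $\partial$ of $A_0$ with values in a perfect field, we have
$$\delta_z(\partial)=0\iff dz(\partial)=0,\qquad\quad \omega_y(\partial)=0\iff dy(\partial)=0.\tag{2}$$
The first equivalence follows from Grothendieck–Messing theory, the rigidity of quasi-isogenies, and unramifiedness.

**Lemma 3.7.** *If $A_0$ is smooth over $k$, and $y$ and $z$ induce the same point $x$, then $\delta_z=\omega_y$.*

*Proof.* Let $\hat A$ be a $p$-complete flat lift of $A_0$ over $W(k)$. By formal smoothness, $A_0\to A$ lifts to a map $\hat A\to W(A)$. The assertion is local, so we may lift $y$ to some $h\in\mathcal G_I(\hat A)$.

Let $\hat M$ be the value of the Dieudonné crystal on $\hat A$, and let $\hat M_1\subset\hat M$ be the preimage of the Hodge filtration. The quasi-isogeny embeds $\hat M$ in $V\otimes\hat A[1/p]$, and the connection on $\hat M$ is induced by the trivial connection.

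The finite projective lattices $\hat M_1$ and $ph\Lambda_{\hat A}$ both become $pL_x$ over $W(A)$. They are therefore equal, because $\hat A\to W(A)$ is injective modulo $p$. Lift a derivation $\partial$ of $A_0$ to $\hat A$. For $\lambda\in\Lambda$, we get
$$\nabla_\partial(ph\lambda)=(\partial h\cdot h^{-1})(ph\lambda).$$
Hence $\delta_z(\partial)$ is the class of $\partial h\cdot h^{-1}$ in $\mathcal E_x$. This class is $\omega_y(\partial)$. ∎

The next lemma extends this identity to the singular points of $Y_I$.

**Lemma 3.8.** *Let $(\mathcal O,\mathfrak m)$ be the local ring of $Y_I$ at a closed point. If $\eta\in\mathcal O^{\rm perf}\otimes_{\mathcal O}\Omega_{\mathcal O/k}$ vanishes at the generic point, then its image in $\mathfrak m/\mathfrak m^2$ is zero.*

*Proof.* By Proposition 3.1 and a translation by $B$, the ring $\mathcal O$ is a localization of an étale algebra over the local ring $\mathcal O_0$ of $S_I$ at a $T$-fixed point. Replace $T$ by its image in $H_{\rm ad}$. Choose $T$-eigenfunctions $x_1,\dots,x_d\in\mathcal O_0$ which give a basis of $\mathfrak m/\mathfrak m^2$. Their weights $\alpha_i$ are roots.

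Each $t\in\mathrm{Lie}(T)$ defines a derivation of $\mathcal O_0$, hence of $\mathcal O$, which sends $x_i$ to $d\alpha_i(t)x_i$. Write $\eta=\sum f_i\,dx_i$ and contract with this derivation. Since $\mathcal O^{\rm perf}$ is a domain, we obtain
$$\sum_i f_i\,d\alpha_i(t)\,x_i=0.$$

Suppose that $f_1$, say, is a unit. A root is primitive in the root lattice, so we can choose $t$ with $d\alpha_1(t)\ne0$. Then $x_1\in(x_2,\dots,x_d)\mathcal O^{\rm perf}$. Hence $x_1^{p^e}\in(x_2^{p^e},\dots,x_d^{p^e})\mathcal O$ for some $e$, and the same holds in $\mathcal O_0$ by faithful flatness.

Schubert varieties are Frobenius split [BK, Theorem 2.2.5]. Applying a splitting gives $x_1\in(x_2,\dots,x_d)$, a contradiction. So every $f_i$ vanishes at the closed point. ∎

**Theorem 3.9.** *The isomorphism $Y_I^{\rm perf}\simeq X_{I,R}$ comes from an isomorphism of $k$-schemes $f:Y_I\to\mathcal N_{I,R}$. At each closed point $y$, the composite of $df$ with $\delta:T_y\mathcal N_{\rm red}\hookrightarrow\mathcal E_y$ is the natural inclusion $T_yY_I\subset T_y(H/Q)\subset\mathcal E_y$.*

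*Proof.* The function fields $\kappa_1$ of $Y_I$ and $\kappa_2$ of $\mathcal N_{I,R}$ have the same perfection. Their compositum $\kappa$ is finite and purely inseparable over each of them.

Apply Lemma 3.7 to a small smooth affine model of $\kappa$. By (2), a $k$-derivation of $\kappa$ kills $\kappa_1$ if and only if it kills $\kappa_2$, and then it kills $\kappa$. So $\Omega_{\kappa/\kappa_1}=\Omega_{\kappa/\kappa_2}=0$, which gives $\kappa_1=\kappa=\kappa_2$.

A local function on $\mathcal N_{I,R}$ thus lies in $\kappa_1$, and some $p$-power of it is regular on $Y_I$. It is regular because $Y_I$ is normal. This defines a finite bijective morphism $f$.

The difference $\delta_f-\omega_{\rm id}$ vanishes generically by Lemma 3.7. By Lemma 3.8, it vanishes on the Zariski tangent space at every closed point. This is the second assertion, and it shows that $df$ is everywhere injective. Hence $f$ is a bijective closed immersion into a reduced scheme, so it is an isomorphism. ∎

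## 4. The Bruhat–Tits stratification

### 4.1 Incidence relations

The *Bruhat–Tits stratum* $\mathcal N^0_{I,R}$ is the complement in $\mathcal N_{I,R}$ of the closed strata with strictly smaller index. There are finitely many of these. By Propositions 2.5 and 3.1, $\mathcal N^0_{I,R}$ is open and dense in $\mathcal N_{I,R}$.

**Theorem 4.1.**

1. *We have $\mathcal N_{I,R}\subset\mathcal N_{I',R'}$ if and only if $(I,R)\subset(I',R')$.*
2. *Two closed strata meet if and only if the intersection of their indices is defined. In that case $\mathcal N_{I,R}\cap\mathcal N_{I',R'}=\mathcal N_{(I,R)\cap(I',R')}$ as schemes.*
3. *The isomorphism $f$ identifies $\mathcal N^0_{I,R}$ with the union of the $Y_I\{w\}$ such that $w\le w_I$ and $\mathrm{supp}_\theta(w)=I$.*
4. *The Bruhat–Tits strata are pairwise disjoint. They cover $\mathcal N_{\rm red}$ if and only if $(G,\mu)$ is fully Hodge–Newton decomposable.*

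*Proof.* Point 1 is Proposition 2.5. Lemma 2.2 gives point 2 on underlying sets, and hence the disjointness in point 4.

Suppose that $g^{-1}\theta(g)\in\mathcal P_\emptyset w\mathcal P_\emptyset$ and that $I_0=\mathrm{supp}_\theta(w)$ is spherical. Then $g\mathcal P_{I_0}$ is a rational residue whose shadow contains $g\mathcal P_K$. Conversely, by Proposition 3.1, each point of $X_{I,R}$ lies in a piece $X_w$ of (A1) with $w\in W_I$. These pieces are disjoint, so point 3 follows. Together with (A3), this also proves point 4.

It remains to determine the scheme $Z=\mathcal N_{I,R}\cap\mathcal N_{I',R'}$ at a closed point $y$. Let $R_1=\mathrm{proj}_RR'$, of type $I_1\subset I^\sharp$, and assume $1\in R_1$. We apply Section 3.1 to $I^\sharp$, noting that $Y:=Y_{I^\sharp}$ equals $Y_I$. Let $H_1\subset H$ be the standard Levi subgroup of type $I_1$, and put $\mathrm{Fl}_1=H_1Q/Q$. By Theorem 3.9, we may view $Z$ as a closed subscheme of $Y$ with $Z_{\rm red}=Y_{I_1}$.

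*Step 1: $T_yZ\subset T_y\mathrm{Fl}_1$.* Write $\mathfrak t_R\subset\mathcal E_y$ for the tangent space at $y$ of the flag variety attached to $R$, and similarly for $R'$ and $R_1$. By Theorem 3.9, $T_yZ\subset\mathfrak t_R\cap\mathfrak t_{R'}$.

View $y$ as a residue of type $K$. Choose an apartment containing a chamber of $R_1\cap y$ and a chamber of $R'\cap y$. It contains the facets $\mathbf f,\mathbf f',\mathbf f_1,\mathbf f_y$ of $R,R',R_1,y$. The spaces $\mathfrak t_R$ and $\mathfrak t_{R'}$ are compatibly graded by the characters of the corresponding torus. The space $\mathfrak t_R$ is a sum of lines of distinct weights, one for each wall containing $\mathbf f$ but not $\mathbf f_y$. The weight determines the direction of the wall, and the side of it on which $\mathbf f_y$ lies.

Suppose that a weight occurs in both $\mathfrak t_R$ and $\mathfrak t_{R'}$. The two walls are then parallel and on the same side of $\mathbf f_y$. If they were distinct, the nearer one would strictly separate $\mathbf f_y$ from $\mathbf f$ or from $\mathbf f'$. This is impossible, as each of these facets shares an alcove with $\mathbf f_y$. So the walls coincide. The reflection in this wall stabilizes $R$ and $R'$, hence $R_1$, and so the wall contains $\mathbf f_1$. Thus $\mathfrak t_R\cap\mathfrak t_{R'}\subset\mathfrak t_{R_1}=T_y\mathrm{Fl}_1$.

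*Step 2: $Y\cap\mathrm{Fl}_1=Y_{I_1}$ as schemes, and the completion of $Y$ at $y$ retracts onto that of $Y_{I_1}$.* Using a translate of the big cell by an element of $H_1$, choose a section $s$ near $y$ which maps $\mathrm{Fl}_1$ into $H_1$. The étale map $\varphi_s$ then preserves $\mathrm{Fl}_1$. It identifies the completion of the pair $(Y,\,Y\cap\mathrm{Fl}_1)$ with a completion of the pair $(S_{I^\sharp},\,S_{I^\sharp}\cap\mathrm{Fl}_1)$.

Taking limits under a suitable cocharacter of $T$ with centralizer $H_1$ retracts an open neighbourhood of $\mathrm{Fl}_1$ onto $\mathrm{Fl}_1$. Since $S_{I^\sharp}$ is reduced, closed and $T$-stable, this retraction preserves it. So the scheme $S_{I^\sharp}\cap\mathrm{Fl}_1$ is a retract of an open subscheme of $S_{I^\sharp}$. In particular it is reduced, and both claims follow.

*Step 3.* Restrict the retraction to a map $\widehat Z_y\to\widehat Y_{I_1,y}$ of completions. By Steps 1 and 2, $T_yZ=T_yY_{I_1}$. So this map is injective on tangent spaces, and hence is a closed immersion. It also has a section, so it is an isomorphism. Thus $Z=Y_{I_1}$. ∎

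### 4.2 Action of $J$ and irreducible components

An element $j\in J$ sends $X_{I,R}$ to $X_{I,jR}$. By Lang's theorem and Proposition 2.5, the $J$-orbits of closed strata correspond to the essential subsets $I$, and the orbit of type $I$ is $J/(J\cap\mathcal P_{I^\sharp})$.

Essential subsets decompose along the $F$-simple factors of $G_{\rm ad}$, so we assume that $G_{\rm ad}$ is $F$-simple. The quotient graph $\Gamma=\mathbb S/\theta$ is then connected, and a $\theta$-stable subset of $\mathbb S$ is spherical exactly when it is proper. A vertex of $\Gamma$ is *marked* if the orbit is not contained in $K$. At least one vertex is marked.

**Theorem 4.2.** *Let $(G,\mu)$ be fully Hodge–Newton decomposable. The irreducible components of $\mathcal N_{\rm red}$ are the closed strata $\mathcal N_{\mathbb S\setminus o,R}$, where $o\in\Gamma$ is such that every connected component of $\Gamma\setminus\{o\}$ contains a marked vertex. Each such $o$ gives exactly one $J$-orbit, whose stabilizers are maximal parahoric subgroups of $J$.*

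*Proof.* The closed strata are irreducible and cover $\mathcal N_{\rm red}$. They form a locally finite family, because bounded subsets of $J$ are relatively compact. So the irreducible components are the maximal closed strata. By Theorem 4.1, these are the strata for which $I$ is a maximal essential subset.

A proper subset of $\Gamma$ is essential exactly when each of its connected components contains a marked vertex. If it misses at least two vertices, it can be enlarged: add an adjacent vertex, or a marked vertex if the subset is empty. So the maximal essential subsets are those in the statement. ∎

### 4.3 Examples

#### 4.3.1 Unramified $\mathrm{GU}(1,n-1)$

The space of [Mu1], of level $h_1<\dots<h_m$, is the height zero part of a Rapoport–Zink space as in Remark 3.6. Here $\mathbb S=(\frac{h_1}2+\mathbb Z)/n\mathbb Z$, $\theta(x)=1-x$, and $\mathbb S\setminus K=\{\pm h_i/2\}$. The graph $\Gamma$ is a path with vertices $\{\frac{1\pm t}2\}$, where $t$ runs over the types of vertex lattices. The marked vertices are $t=h_i\pm1$.

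A rational residue is a chain of vertex lattices. It has a type of the form $I^\sharp$ exactly when the chain has at most two types between any two consecutive $h_i$, at most one below $h_1$, and at most one above $h_m$. These are the Bruhat–Tits indices of [Mu1].

All components have kind $\mathsf L$, so all closed strata are smooth. For $h_i<t<h_{i+1}$, the irreducible components of type $t$ have dimension
$$\frac{t+h_i-1}2+\Big(n-\frac{t+h_{i+1}+1}2\Big)=n-1-\frac{h_{i+1}-h_i}2.$$
Theorem 4.2 gives $\frac{h_m-h_1}2$ such orbits, one more if $h_1>0$, and one more if $h_m<n$. We thus recover the description of [Mu1], now including $p=2$.

#### 4.3.2 Ramified $\mathrm{GU}(1,2n)$

Let $p$ be odd and $n\ge2$. The diagram has type $\widetilde C_n$ and $\theta$ acts trivially on it. Number its nodes $0,\dots,n$ so that removing $i$ gives a group $H$ of the same type as $\mathrm{Sp}_{2i}\times\mathrm{SO}_{2(n-i)+1}$. Let $h_1<\dots<h_r$ be the nodes outside $K$.

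There is one orbit of irreducible components for each $i$ with $h_1<i<h_r$, for $i=0$ if $h_r>0$, and for $i=n$ if $h_1<n$. Let $h^-$ be the largest $h_j<i$ and $h^+$ the smallest $h_j>i$, with $h^-=0$ if $i=0$ and $h^+=n$ if $i=n$. The components of type $i$ have dimension
$$2n-(h^+-h^-).$$
They are smooth exactly when every $h_j<i$ equals $i-1$ and every $h_j>i$ lies in $\{i+1,n\}$. For $r=1$ and $h_1=0$, these are the singular $n$-dimensional components of [RTW].

#### 4.3.3 Iwahori level

For $K=\emptyset$, every rational residue is a Bruhat–Tits index, and there are $\#\Gamma$ orbits of irreducible components. A closed stratum is smooth exactly when each component $C$ in the table has kind $\mathsf L$, or has kind $\mathsf A$ or $\mathsf B$ with at most two nodes.

For instance, for quasi-split $\mathrm{GU}(2,2)$ at an inert prime, we have $\mathbb S=\mathbb Z/4\mathbb Z$ and $\theta(x)=2-x$. There are three orbits of irreducible components. One consists of surfaces $\mathbb P^1\times\mathbb P^1$. The other two consist of singular normal fourfolds, of kind $\mathsf D$ with $m=3$. So smoothness already fails for an unramified unitary group in signature $(2,2)$.
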